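# Exact bounds on the normal and anomalous densities of bosons in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We prove that the Hartree-Fock-Bogoliubov (HFB) expressions for the noncondensed density $\tilde n$ and the anomalous density $\tilde m$ become rigorous lower bounds for the Bose-Hubbard model once their gap and pairing parameters are replaced by explicit functions of the exact densities. The bounds hold at every interaction strength, filling, temperature and dimension, uniformly in the volume, and they tend to Bogoliubov's values at weak coupling. The exact anomalous density is never positive, and its modulus lies between two multiples of the condensate density. It therefore vanishes in the Mott insulator and is nonzero in every condensed state. We also obtain a logarithmic enhancement in two dimensions and a lower bound that is linear in the temperature.

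## 1. Introduction:

Cold bosons in an optical lattice can be tuned from a weakly interacting condensate to a Mott insulator [1], and the Bose-Hubbard model describes both regimes [2]. Once the gauge symmetry is broken, the fluctuations about the condensate are measured by two quantities, the normal density $\tilde n$ and the anomalous density $\tilde m$. The second enters the chemical potential and the sound velocity of self-consistent theories.

What is known about $\tilde m$ on the lattice comes mostly from approximations, and these disagree. Bogoliubov theory misses the Mott transition [3]. A gapless HFB theory gives $\tilde m<0$ [4]. Bendacha and Boudjemâa [5] applied such a theory to strong interactions. They reported a large anomalous density in the Mott regime, a dependence on the dimension, and a linear growth with temperature. A collective-field theory gives instead $\tilde m>0$ [6].

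Rigorous work has addressed other quantities. The Bogoliubov inequality and the uncertainty relation bound the momentum distribution from below at small momenta [7]. The Mott phase has been constructed at small hopping [8], and the ground-state energy is known in the dilute and large-coordination limits [9]. Recent preprints derive Bogoliubov's depletion for the dilute three-dimensional continuum gas at zero temperature [10]. To our knowledge, no earlier result fixes the sign or the size of $\tilde m$ in the Bose-Hubbard model at arbitrary coupling.

The purpose of this paper is to replace the HFB formulas of [4,5] by exact inequalities. The main results are Eqs. (17) and (18), and their closed consequence (24). No decoupling is made, and condensation is not assumed.

The method adapts the Lee-Yang theory of quantum spins [11,12] and the theory of stable polynomials [13] to bosons. These tools have recently been applied to spectral gaps of spin Hamiltonians [14]. The sign of $\tilde m$ has a classical analogue in Dunlop's comparison of longitudinal and transverse correlations of rotators [15]. The new step is a pointwise bound on all the terms that HFB theory discards. We combine it with the energy-entropy inequality [16].

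## 2. Formalism

Consider a periodic cubic lattice with $V=L^d$ sites, $L\ge3$, and unit spacing. With $\hbar=k_B=1$, the Hamiltonian is

$$H=-t\sum_{\langle i,j\rangle}c_i^\dagger c_j+\frac U2\sum_i c_i^\dagger c_i^\dagger c_ic_i-\mu\sum_i c_i^\dagger c_i-h\sum_i(c_i+c_i^\dagger).\tag{1}$$

The first sum runs over ordered pairs of neighbors, and $t,U,h>0$. The field $h$ selects the phase of the condensate.

All averages are exact Gibbs averages at temperature $T=1/\beta$. In a finite box the repulsion grows as the square of the particle number, so all moments are finite. In the occupation basis, the off-diagonal entries of $H$ are nonpositive and connect all configurations. Hence $e^{-\beta H}$ has strictly positive entries, and the ground state is unique and positive. We take $T>0$, and the case $T=0$ follows by continuity.

Write $c_i=\phi+b_i$ with $\phi=\langle c_i\rangle>0$, and define

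$$G(x)=\langle b_0^\dagger b_x\rangle,\qquad F(x)=-\langle b_0b_x\rangle,\qquad n_0=\phi^2,\qquad \tilde n=G(0),\qquad \tilde m=-F(0).\tag{2}$$

The filling is $n=n_0+\tilde n$. We have $\tilde n>0$ and $Q\equiv n_0+\tilde m=\langle c_i^2\rangle>0$.

**A zero-free polynomial.** Let each of $B_1,\dots,B_r$ be either some $b_i$, with sign $\epsilon_a=+1$, or some $b_i^\dagger$, with sign $\epsilon_a=-1$. Repetitions are allowed. Let $W$ be the normally ordered product of the factors $1+\epsilon_a\zeta_aB_a$. We claim that

$$P(\zeta)=\langle W\rangle\neq0\qquad\text{whenever all }\operatorname{Im}\zeta_a>0 .\tag{3}$$

To prove this, represent $c_j^\dagger$ by $z_j$ and $c_j$ by $\partial_j=\partial/\partial z_j$. They act on polynomials that may contain further variables. Call a polynomial *stable* if it has no zero when all its variables lie in the open upper half-plane. Call an operator *admissible* if it sends stable polynomials to stable polynomials or to zero. By Hurwitz's theorem, a limit of stable polynomials of bounded degree is stable or zero.

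*(i) Elementary operators.* If $f$ is stable, its roots in $z_j$ lie in the closed lower half-plane, so $\operatorname{Im}(\partial_jf/f)\le0$. Thus $f+w\,\partial_jf\ne0$ whenever $\operatorname{Im}w>0$.

For $a>0$, it follows that $1+az_i\partial_j$ is admissible, including the case $i=j$. The same sign shows that $1+\zeta(\partial_j-\phi)$ is admissible, and taking limits gives $1+a\partial_j$ and $\partial_j$. Multiplication by $1+az_j$, multiplication by $1-\zeta(z_j-\phi)$ and positive rescalings of $z_j$ are admissible by inspection.

The operator $1-a\,\partial_z\partial_w$ is also admissible [12]. Indeed, $g=\partial_zf$ is zero or stable. If it is stable, then $f/g-a\,\partial_wg/g$ has nonnegative imaginary part. By the open mapping theorem, this function vanishes nowhere or everywhere.

*(ii) The Gibbs operator.* Let $H_0$ denote (1) at $h=0$. It preserves the finite-dimensional spaces of fixed particle number. On these spaces, with $\hat n_j=z_j\partial_j$ and $\tau>0$,

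$$e^{\tau z_i\partial_j}=\lim_{l\to\infty}\Big(1+\frac\tau l z_i\partial_j\Big)^l,\qquad e^{-\tau \hat n_j^2}=\lim_{l\to\infty}\Big[\big(1+\sqrt{2\tau/l}\;\hat n_j\big)\,e^{-\sqrt{2\tau/l}\;\hat n_j}\Big]^l .$$

The Lie-Trotter formula then shows that $e^{-\tau H_0}$ is admissible. So is

$$K_l=\Big[e^{-\beta H_0/l}\prod_j\Big(1+\frac{\beta h}{l}z_j\Big)\Big(1+\frac{\beta h}l\partial_j\Big)\Big]^l .$$

Between fixed occupation states, the term of order $h^k$ in $K_l$ is a Riemann sum for the corresponding term of the Dyson series of $e^{-\beta H}$. It is bounded by $e^{\beta C}(2\beta hV)^k(N+k)^{k/2}/k!$, where $H_0\ge-C$ and $N$ is the initial particle number. This bound is summable in $k$, so the matrix elements of $K_l$ converge to those of $e^{-\beta H}$.

*(iii) The trace.* Start from the stable polynomial $\prod_j(1-z_jw_j/m)^m$. Apply $WK_l$ in the variables $z$, then apply $\prod_j(1-\partial_{z_j}\partial_{w_j}/m)^m$, and finally set $z=w=0$. Every step is admissible. The result is the finite sum over occupation states

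$$\sum_{\nu}\gamma_m(\nu)^2\,\langle\nu|WK_l|\nu\rangle,\qquad \gamma_m(\nu)=\prod_j\prod_{p<\nu_j}\Big(1-\frac pm\Big).$$

Let $l\to\infty$ and then $m\to\infty$. The limit is $P(\zeta)\operatorname{Tr}e^{-\beta H}$, which is not identically zero because $P(0)=1$. This proves (3).

**Bounds on the cumulants.** The polynomial $P$ is real and has degree at most one in each variable. Fix all variables but two at real values, and write $P=P_0+P_a\zeta_a+P_b\zeta_b+P_{ab}\zeta_a\zeta_b$. The root in $\zeta_a$ has imaginary part

$$\frac{(P_0P_{ab}-P_aP_b)\operatorname{Im}\zeta_b}{|P_a+P_{ab}\zeta_b|^2},$$

which cannot be positive for $\operatorname{Im}\zeta_b>0$. This gives the Rayleigh inequality [13]

$$P_aP_b-P_0P_{ab}\ge0.\tag{4}$$

The polynomial $P$ has no linear terms. Denote its quadratic coefficients by $-D_{ab}$ and its cubic coefficients by $M_{abc}$. For $r=2$, Eq. (4) gives $D_{ab}\ge0$. Together with $Q>0$, this means

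$$G(x)\ge0,\qquad F(x)\ge0,\qquad -n_0<\tilde m\le0 .\tag{5}$$

We set $s=\sqrt{|\tilde m|/n_0}<1$, so that $Q=n_0(1-s^2)$.

For $r=3$, Eq. (4) reads $D_{13}D_{23}u^2-M_{123}u+D_{12}\ge0$ for all real $u$. Hence $M_{123}^2\le4D_{12}D_{13}D_{23}$. In particular,

$$|\langle b_0^\dagger b_0b_x\rangle|\le2\sqrt{\tilde nGF},\qquad |\langle b_0^2b_x\rangle|\le2\sqrt{|\tilde m|}\,F,\qquad |\langle b_0^\dagger b_0^2\rangle|\le2\tilde n\sqrt{|\tilde m|},\tag{6}$$

where $G$ and $F$ are evaluated at $x$.

For $r=4$, take $(B_1,B_2,B_3,B_4)=(b_0^\dagger,b_0,b_0,b_x)$. The quartic coefficient is $M=-\langle b_0^\dagger b_0^2b_x\rangle$. Apply (4) to the pair $(3,4)$ at $\zeta_1=u$, $\zeta_2=v$, and average over $(u,v)\to(-u,-v)$. We obtain

$$F+\tilde nG\,u^2+|\tilde m|F\,v^2+(|\tilde m|G-M)\,uv+(M_{123}M_{124}+\tilde nM)\,u^2v^2\ge0.\tag{7}$$

Put $p=\sqrt{|\tilde m|G}$, $q=\sqrt{\tilde nF}$ and $Y=M+4pq$. By (6), $|M_{123}M_{124}|\le4\tilde npq$. Minimizing (7) at fixed $w=uv$ therefore gives

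$$F+2pq|w|+(p^2-M)w+\tilde nYw^2\ge0\qquad\text{for all real }w.$$

It follows that $Y\ge0$ and $|p^2+4pq-Y|\le2pq+2q\sqrt Y$.

One side of this inequality gives $(\sqrt Y+q)^2\ge(p+q)^2$, so $Y\ge p^2$. The other gives $(\sqrt Y-q)^2\le(p+3q)^2$, so $\sqrt Y\le p+4q$. Substituting this back yields $Y\le p^2+8pq+8q^2$. The fourth cumulant $\kappa=\langle b_0^\dagger b_0^2b_x\rangle+|\tilde m|G+2\tilde nF$ equals $p^2+4pq+2q^2-Y$. We conclude that

$$|\kappa|\le4\sqrt{|\tilde m|\,\tilde n\,GF}+6\tilde nF.\tag{8}$$

**Equations of motion.** Let $(\mathcal Lf)(x)=t\sum_{y\sim x}[f(x)-f(y)]$, whose symbol is $\Xi_k=2t\sum_{j=1}^d(1-\cos k_j)$. With $\bar\mu=\mu+2dt$, we have

$$[c_x,H]=(\mathcal Lc)_x-\bar\mu c_x+Uc_x^\dagger c_x^2-h .$$

The identity $\langle[c_0,H]\rangle=0$ and the last bound in (6) give

$$\Big|\bar\mu+\frac h\phi-U(n_0+2\tilde n+\tilde m)\Big|\le2U\tilde ns .\tag{9}$$

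This is the generalized Gross-Pitaevskii equation of [5], now with an error bound.

Next take $\langle[c_0c_x,H]\rangle=0$ and subtract $2\phi\langle[c_0,H]\rangle=0$. This gives $(\mathcal L-\bar\mu)F=\frac12UQ\,\delta_{x,0}+U\langle c_0^\dagger c_0^2b_x\rangle$. Expanding $c_0=\phi+b_0$, and setting $A=2Un-\bar\mu$, we find the exact equation

$$(\mathcal L+A)F=UQ\big(\tfrac12\delta_{x,0}+G\big)+UR,\qquad R=\phi\langle b_0^2b_x\rangle+2\phi\langle b_0^\dagger b_0b_x\rangle+\kappa.\tag{10}$$

HFB theory sets $R=0$. By (6) and (8),

$$|R|\le4(1+s)\phi\sqrt{\tilde nGF}+(2sn_0+6\tilde n)F.$$

The arithmetic-geometric mean inequality then gives, for every $\eta>0$,

$$|R|\le\eta\,QG+\Gamma F,\qquad \Gamma=2sn_0+\Big[6+\frac{4(1+s)}{\eta(1-s)}\Big]\tilde n .\tag{11}$$

Fix $0<\eta<1$, and define a pairing parameter and a gap by

$$\lambda=(1-\eta)\,U(n_0+\tilde m),\qquad \Delta=\frac h\phi+U(\eta+4s)\,n_0+4U\tilde n\Big[2+\frac{1+s}{\eta(1-s)}\Big].\tag{12}$$

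Equation (9) gives $A\le h/\phi+U(n_0+|\tilde m|+2\tilde ns)$. Since $|\tilde m|=s^2n_0\le sn_0$, it follows that $A+U\Gamma\le\Delta+\lambda$. As $F\ge0$, Eqs. (10) and (11) imply, at every site,

$$(\mathcal L+\Delta+\lambda)F\ge\lambda\big(\tfrac12\delta_{x,0}+G\big).\tag{13}$$

Since $\mathcal LF\le2dt\,F$, the anomalous correlation dominates a multiple of the normal one at all distances:

$$(2dt+\Delta+\lambda)\,F(x)\ge\lambda\,G(x).\tag{14}$$

**The normal and anomalous densities.** Let $\hat b_k$ be the Fourier modes of $b_x$. The transforms of $G$ and $F$ are $\tilde n_k=\langle\hat b_k^\dagger\hat b_k\rangle$ and $F_k=-\langle\hat b_k\hat b_{-k}\rangle$. Put

$$\omega_k=\Xi_k+\Delta+\lambda,\qquad E_k=\sqrt{\omega_k^2-\lambda^2}=\sqrt{(\Xi_k+\Delta)(\Xi_k+\Delta+2\lambda)}.\tag{15}$$

Consider $\alpha=u\hat b_k+v\hat b_{-k}^\dagger$ with $u^2-v^2=1$, $u^2+v^2=\omega_k/E_k$ and $2uv=\lambda/E_k$. Direct computation with the full Hamiltonian gives

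$$\langle\alpha^\dagger\alpha\rangle+\tfrac12=\frac{\omega_k(\tilde n_k+\frac12)-\lambda F_k}{E_k},\qquad \langle[\alpha,[H,\alpha^\dagger]]\rangle=\frac{\omega_k(\Xi_k+A)-\lambda UQ}{E_k}\le E_k .$$

The last step uses $\Xi_k+A\le\omega_k$ and $UQ\ge\lambda$.

The energy-entropy inequality [16] states that

$$\beta\langle X^\dagger[H,X]\rangle\ge\langle X^\dagger X\rangle\ln\frac{\langle X^\dagger X\rangle}{\langle XX^\dagger\rangle}.$$

Adding the cases $X=\alpha$ and $X=\alpha^\dagger$ gives $\beta E_k\ge\ln(1+1/\langle\alpha^\dagger\alpha\rangle)$. Equivalently, $\langle\alpha^\dagger\alpha\rangle+\frac12\ge\frac12\coth(E_k/2T)$. Together with (13), we now have the linear system

$$\omega_kF_k-\lambda\big(\tilde n_k+\tfrac12\big)=r_k,\qquad \omega_k\big(\tilde n_k+\tfrac12\big)-\lambda F_k=\frac{E_k}2\coth\frac{E_k}{2T}+\rho_k.\tag{16}$$

Here $\rho_k\ge0$ for each $k$, while $r_k$ is the Fourier transform of a nonnegative function of $x$. The solution is

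$$\tilde n_k+\frac12=\frac{\omega_k}{2E_k}\coth\frac{E_k}{2T}+\frac{\omega_k\rho_k+\lambda r_k}{E_k^2},\qquad F_k=\frac{\lambda}{2E_k}\coth\frac{E_k}{2T}+\frac{\lambda\rho_k+\omega_kr_k}{E_k^2}.$$

The functions $1/(\omega_k\pm\lambda)$ are the symbols of resolvents of $\mathcal L$ with positive mass, and these resolvents have nonnegative kernels. The same is true of their product $1/E_k^2$ and of their half-sum $\omega_k/E_k^2$. By Parseval's identity, the terms containing $r_k$ have nonnegative sums over $k$.

We have thus proved our main result. *For all $d$, $L\ge3$, $\mu$, $t,U,h>0$, $T\ge0$ and $0<\eta<1$,*

$$\boxed{\;\tilde n\;\ge\;\frac1{2V}\sum_k\Big[\frac{\Xi_k+\Delta+\lambda}{E_k}\coth\frac{E_k}{2T}-1\Big]\;}\tag{17}$$

$$\boxed{\;-\tilde m\;\ge\;\frac1{2V}\sum_k\frac{\lambda}{E_k}\coth\frac{E_k}{2T}\;}\tag{18}$$

*with $\lambda$, $\Delta$ and $E_k$ given by (12) and (15).*

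If one formally sets $\eta=0$ and $\Delta=0$, the right-hand sides are exactly the HFB expressions of [4,5].

From now on we consider *bulk states*. These are limits along any sequence $L\to\infty$, $h\to0$ on which $\mu$, $n_0$, $\tilde n$ and $\tilde m$ converge, and they include Bogoliubov's quasi-averages. If $n_0>0$ and $s<1$ in the limit, then $h/\phi\to0$ and $\Delta>0$. The inequalities then persist, with $V^{-1}\sum_k$ replaced by the Brillouin-zone average $\int_k=\int d^dk/(2\pi)^d$. If $s=1$, then $\tilde m=-n_0$, and the lower bounds on $|\tilde m|/n_0$ stated below are immediate.

**Weak interactions.** Keep $t$, $T$ and $g=Un$ fixed, and let $n\to\infty$. With $E^B_k=\sqrt{\Xi_k(\Xi_k+2g)}$, we claim that

$$\liminf\tilde n\ge\frac12\int_k\Big[\frac{\Xi_k+g}{E_k^B}\coth\frac{E^B_k}{2T}-1\Big],\qquad \liminf\frac{n|\tilde m|}{n_0}\ge\frac12\int_k\frac{g}{E^B_k}\coth\frac{E^B_k}{2T}.\tag{19}$$

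The second statement concerns states with $n_0>0$. The right-hand sides are Bogoliubov's values, with no loss in the constants.

For the first claim, it suffices to consider a subsequence on which $\tilde n$ is bounded. The Cauchy-Schwarz bound $|\tilde m|^2\le\tilde n(\tilde n+1)$ then gives $s\to0$, so $\lambda\to(1-\eta)g$ and $\Delta\to\eta g$. Insert these limits in (17) and let $\eta\to0$, using Fatou's lemma.

For the second claim, it suffices to consider a subsequence on which $ns^2$ is bounded. We use the following consequence of (12):

$$\lambda\ge\tfrac38Un_0,\qquad \Delta+\lambda\le32Un\qquad\text{if }s\le\tfrac12,\ \eta=\tfrac12.\tag{20}$$

Equation (14) at $x=0$ then gives $\tilde n\le\frac83ns^2(2dt+32g)/g$. Thus $\tilde n$ is again bounded, and the same limits apply in (18).

The first argument also works at fixed $n$ and $T=0$ as $U\to0$. It suffices to consider $\tilde n\to0$, and then $\lambda/Un\to1-\eta$ and $\Delta/Un\to\eta$. Rescaling $k$ by $\sqrt{Un/t}$ in (17) gives

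$$\tilde n\ge(1-o(1))\,\frac{Un}{8\pi t}\quad(d=2),\qquad \tilde n\ge(1-o(1))\,\frac1{3\pi^2}\Big(\frac{Un}{2t}\Big)^{3/2}\quad(d=3).$$

**Role of the dimension.** Let $I_d(y)=\int_k(\Xi_k+y)^{-1}$. Then $I_3(0)\simeq0.2527/t$, whereas $I_2(y)\sim(4\pi t)^{-1}\ln(t/y)$ as $y\to0$. From (12) we have $E_k\le\omega_k\le\Xi_k+16Un/[\eta(1-s)]$. Hence (18) gives, at any temperature,

$$\frac{|\tilde m|}{n_0+\tilde m}\ge\frac{(1-\eta)U}2\,I_d\Big(\frac{16Un}{\eta(1-s)}\Big).\tag{21}$$

As $U\to0$ at fixed $n$, we may assume $s\to0$, since otherwise there is nothing to prove. Letting $\eta\to0$ last, we obtain

$$\frac{|\tilde m|}{n_0}\ge(1-o(1))\frac{U}{8\pi t}\ln\frac tU\quad(d=2),\qquad \frac{|\tilde m|}{n_0}\ge(1-o(1))\frac{U\,I_3(0)}2\quad(d=3).\tag{22}$$

Now let $n\to0$ at fixed $U/t$. In three dimensions, (21) gives $\liminf|\tilde m|/n_0\ge UI_3(0)/[2+UI_3(0)]$. In two dimensions, the right side of (21) would diverge along any subsequence on which $s$ stays away from 1. Therefore $\tilde m/n_0\to-1$ in the dilute two-dimensional condensate, however weak the repulsion.

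There is also a converse to (22). Suppose that $s<1/4$ and $\tilde n<n_0/50$. Take $\eta=1$ in (11). Then (9) gives

$$A-U\Gamma\ge U\big[(1-s)^2n_0-14\tilde n\big]\ge\tfrac14Un_0 .$$

Equation (10) therefore implies $(\mathcal L+\frac14Un_0)F\le UQ(\frac12\delta_{x,0}+2G)$. Applying the resolvent and using $\tilde n_k\ge0$, we get

$$|\tilde m|\le\tfrac12Un_0\,I_d\big(\tfrac14Un_0\big)+8\tilde n.\tag{23}$$

Thus, if the depletion is $O(U/t)$ at fixed $n$, the first bound in (22) is the exact leading term in two dimensions, while $|\tilde m|=O(U/t)$ in three. Under this condition, which Bogoliubov theory predicts at $T=0$, the lower dimension enhances the anomalous density by a logarithm.

## 3. Mott-insulator state

We now turn to arbitrary coupling. Either $s>1/2$, or (20) applies and $E_k\le\Xi_k+32Un$. Equations (5) and (18) therefore give, *in every bulk state with $n>0$,*

$$\boxed{\;\min\Big\{\frac14,\frac3{16}J\Big\}\,n_0\;\le\;-\tilde m\;\le\;n_0,\qquad J=U\int_k\frac{\coth[(\Xi_k+32Un)/2T]}{\Xi_k+32Un}\;}\tag{24}$$

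The coefficient depends only on $U$, $t$, $n$, $T$ and $d$. The average of $\Xi_k$ is $2dt$, and $\coth y\ge\max\{1,1/y\}$. Jensen's inequality then gives

$$J\ge\max\Big\{\frac U{2dt+32Un},\ \frac{2UT}{(2dt+32Un)^2}\Big\}.\tag{25}$$

The anomalous density is therefore an order parameter equivalent to the condensate density. It is strictly negative whenever $n_0>0$, which rules out the positive sign found in the collective-field theory [6]. It vanishes whenever $n_0=0$. In particular, the Mott insulator has $\tilde m=0$ and $\tilde n=n$.

The large Mott-regime value $|\tilde m|\propto\sqrt{Un_0/t}$ obtained in [5] violates (24) as $U/t\to\infty$. The ordering $|\tilde m|>\tilde n$ reported there is impossible once $n_0\le n/2$.

The linear temperature dependence survives in a modified form. By (24) and (25), the *ratio* $|\tilde m|/n_0$ has a lower bound that grows linearly with $T$ until it reaches $1/4$. The anomalous density itself disappears together with the condensate.

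At $T=0$ the constant can be improved near the Mott transition. We use the familiar device of treating an added boson as a distinguishable particle. In a finite box, let $\Psi$ be the positive normalized ground state, with energy $\mathcal E$. Set $u_x=c_x\Psi$ and $v_x=\Psi$. The equation of motion reads

$$\mathcal Mu=hv,\qquad \mathcal M=H-\mathcal E+\mathcal L+Uc_x^\dagger c_x-\bar\mu .$$

In the basis $a=(\nu,x)$, the matrix $\mathcal M$ is symmetric with nonpositive off-diagonal entries, and $u$ and $v$ are positive. We use $2v_av_b\le v_a^2u_b/u_a+v_b^2u_a/u_b$, and then the Cauchy-Schwarz inequality:

$$V(Un-\bar\mu)=\langle v,\mathcal Mv\rangle\ge\sum_av_a^2\,\frac{(\mathcal Mu)_a}{u_a}=h\sum_a\frac{v_a^3}{u_a}\ge h\frac{\langle v,v\rangle^2}{\langle v,u\rangle}=\frac{hV}\phi .$$

Thus $\bar\mu+h/\phi\le Un$. Inserting this in (9) gives $n_0s^2+2\tilde ns-\tilde n\ge0$. Solving for $s$ and passing to the bulk limit, we find

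$$\frac{\tilde n}{(\sqrt n+\sqrt{\tilde n})^2}\,n_0\le-\tilde m\le n_0\qquad(T=0).\tag{26}$$

Suppose that condensed ground states approach a Mott lobe with $n_0\to0$, either at an edge or at the tip. Then every limit point of $\tilde m/n_0$ lies between $-1$ and $-1/4$, in every dimension and at every filling. The anomalous density goes to zero at the transition, but it never becomes negligible relative to the condensate.

## 4. Conclusion:

We have shown that the HFB formulas for the normal and anomalous densities, with the parameters (12), are exact lower bounds for the Bose-Hubbard model throughout its phase diagram. They reproduce Bogoliubov's constants at weak coupling and force a logarithmic enhancement of the anomalous density in two dimensions. They also show that $-\tilde m$ is comparable to $n_0$ at every coupling and temperature, so that it vanishes in the Mott phase.

These results have limits. We have not proved that $n_0>0$ in the thermodynamic limit, located the transition, or bounded $\tilde n$ from above. The two-sided weak-coupling asymptotics obtained from (23) remain conditional on a small depletion. The inequalities (17), (18), (24) and (26) need no such assumption.

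## References

[1] M. Greiner, O. Mandel, T. Esslinger, T. W. Hänsch and I. Bloch, Nature **415**, 39 (2002).

[2] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989); D. Jaksch *et al.*, Phys. Rev. Lett. **81**, 3108 (1998).

[3] D. van Oosten, P. van der Straten and H. T. C. Stoof, Phys. Rev. A **63**, 053601 (2001).

[4] V. I. Yukalov, Condens. Matter Phys. **16**, 23002 (2013).

[5] M. Bendacha and A. Boudjemâa, *Normal and anomalous densities in Bose-Einstein condensate with optical lattices*, arXiv preprint (2013).

[6] H. Kleinert, Z. Narzikulov and A. Rakhimov, arXiv:1303.1642.

[7] P. C. Hohenberg, Phys. Rev. **158**, 383 (1967); L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

[8] R. Fernández, J. Fröhlich and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006).

[9] N. Mokrzański, M. Napiórkowski and J. Wojtkiewicz, arXiv:2602.16566; S. Farhat, D. Périce and S. Petrat, arXiv:2603.29562.

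[10] OpenAI, *Quantum Depletion and Momentum Distribution in the Dilute Hard-Sphere Bose Gas* and *Quantum Depletion for Fixed Bounded Repulsive Potentials*, preprints (2026), github.com/openai/math.

[11] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[12] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[13] P. Brändén, Adv. Math. **216**, 302 (2007); J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).

[14] B. Wong, S. Bravyi, D. Gosset and Y. Liu, arXiv:2602.03605; C. Rayudu and J. Takahashi, arXiv:2607.10765; D. Wei, arXiv:2609.26802.

[15] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976).

[16] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); G. L. Sewell, Commun. Math. Phys. **55**, 53 (1977).
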